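\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\phi}{\varphi}
\newcommand{\iip}{ideal intersection property}
\newcommand{\riip}{regular ideal intersection property}
\newcommand{\cstar}{\hbox{$C^*$}}
\newcommand{\cstaralg}{\cstar-algebra}
\newcommand{\cirr}{\cstar-irreducible}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
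\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Regular ideals, irreducible inclusions, and tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unital inclusion of \cstaralg s is \cirr\ if all of its intermediate
\cstaralg s are simple. R{\o}rdam asked whether the minimal tensor product of
two \cirr\ inclusions is again \cirr. We answer this in the negative by
constructing a separable \cirr\ inclusion of the CAR algebra whose tensor
square has a non-simple intermediate algebra. The answer becomes positive if
only regular ideals are counted: every intermediate algebra of a tensor product
of two \cirr\ inclusions is prime. It is also positive if one of the two
inclusions has a unique pseudo-expectation.
\end{abstract}

\maketitle

\section{Introduction}

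A unital inclusion $B\subseteq A$ of \cstaralg s is \emph{\cirr} if every
\cstaralg\ $C$ with $B\subseteq C\subseteq A$ is simple. Equivalently, $B$ is
simple and has the \iip\ in each such $C$. R{\o}rdam \cite{Ror} introduced this
notion as a \cstar-analogue of an irreducible subfactor. It arises in a number
of settings.
\begin{enumerate}
\item An outer action of a discrete group $\Gamma$ on a simple unital
\cstaralg\ $B$ gives a \cirr\ inclusion $B\subseteq B\rtimes_r\Gamma$, whose
intermediate algebras correspond to the subgroups of $\Gamma$
\cite{Izu,CS,Ror}. General regular inclusions are treated in \cite{KM}.
\item If a \cstar-simple group $\Gamma$ acts minimally on a compact space $Y$,
then $C^*_r(\Gamma)\subseteq C(Y)\rtimes_r\Gamma$ is \cirr\ \cite{AK}.
\item B\'edos and Omland \cite{BO} determine when a normal subgroup gives a
\cirr\ inclusion of reduced twisted group \cstaralg s.
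\item An inclusion with $B$ simple is \cirr\ exactly when all of its
pseudo-expectations are faithful \cite[Theorem~3.5]{PZ}. Zarikian \cite{Zar2}
showed that it can nevertheless have more than one.
\end{enumerate}

A tensor product of irreducible subfactors is irreducible, and a minimal tensor
product of simple \cstaralg s is simple. R{\o}rdam \cite[Section~7]{Ror} asked
whether the common analogue of these facts holds:
\begin{quote}
\emph{If $B_1\subseteq A_1$ and $B_2\subseteq A_2$ are \cirr, is
$B_1\otimes B_2\subseteq A_1\otimes A_2$ \cirr?}
\end{quote}
He showed that it is when $B_2=A_2$ is nuclear, using the splitting theorems of
Zacharias \cite{Zac} and Zsid\'o \cite{Zsi}. The closest recent work known to
us is that of Bray and S\'eguin \cite{BS}. They prove a product theorem for
strongly minimal group actions on \cstaralg s under a type~I hypothesis, and in
some further cases. To our knowledge the general question has remained open.

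Our results on regular ideals are motivated by the work of Brown, Fuller, Pitts and Reznikoff
\cite{BFPR} on another permanence problem. The \iip\ does not pass to
quotients. They show that, for regular inclusions with a faithful invariant
conditional expectation, it does pass to quotients by \emph{regular} ideals,
that is, by annihilators. The reason is that a faithful expectation lets one
compute annihilators in the smaller algebra \cite[Section~3]{BFPR}. This led
them to the \riip, which has since been characterized for reduced crossed
products in \cite{KKS}.

R{\o}rdam's question likewise splits into a question about regular
ideals and a question about the remaining ones. The first has a positive
answer. Theorem~\ref{thm: slice} shows that annihilators in a tensor product
with a \cirr\ inclusion can be computed in the other factor, with the slice
maps in the role of the expectation. We deduce in Theorem~\ref{thm: prime} that
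$B_1\otimes B_2$ has the \riip\ in every intermediate algebra. In other words,
all intermediate algebras are prime.

The proof also constrains any counterexample. It rules out, as
witnesses of non-simplicity, all states which are normal in a product
representation, so a witness must be infinitely entangled. Our main result,
Theorem~\ref{thm: main}, shows that such witnesses occur. \emph{There is a
separable \cirr\ inclusion $B\subseteq A$, with $B$ the CAR algebra, such that
$B\otimes B\subseteq A\otimes A$ is not \cirr.} Thus the answer to R{\o}rdam's
question is no.

The algebra $A$ is a crossed product, and its faithful expectation reduces
\cstar-irreducibility to a statement about the coefficient algebra. That
algebra is built from one observation. A rank two perturbation of the identity
can carry a given unit vector to any other, but it hardly moves a maximally
entangled vector of large dimension. Three older ideas lie behind this.
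Entanglement is known to destroy multiplicativity in finite dimensions
\cite{CHLMW,DMR}. The entangled state we use is the infinite product of Bell
states studied in \cite{KSW}. Finally, twisting by an infinite product which
converges only in a weak norm goes back to Furstenberg's construction of
minimal systems that are not uniquely ergodic \cite{Fur}.

On the positive side, Theorem~\ref{thm: unique} shows that the answer is yes
whenever one of the inclusions has a unique pseudo-expectation. In particular,
nuclearity can be dropped from R{\o}rdam's result. We do not claim that the
algebra $A$ in our example is nuclear, and we leave the question open for
nuclear algebras.

Here is the plan of the paper. Section~\ref{prelim} translates
\cstar-irreducibility into the language of faces of the state space. Regular
ideals are treated in Section~\ref{regular}, and the counterexample is
constructed in Section~\ref{example}. Section~\ref{applications} gives
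applications to group actions and to reduced group \cstaralg s. In
Section~\ref{settings} we describe classes of inclusions for which
\cstar-irreducibility does pass to tensor products.

\section{Preliminaries on regular ideals and invariant faces}\label{prelim}

Apart from ideals and hereditary subalgebras, all \cstaralg s are unital, and
inclusions preserve the unit. Ideals are closed and two-sided unless we say
otherwise. The symbol $\otimes$ denotes the minimal tensor product, $S(A)$ is
the state space of $A$, and $\omega_\eta$ is the vector state of a unit vector
$\eta$.

For a subset $J$ of a \cstaralg\ $C$, write
$J^\perp=\{x\in C: xJ=Jx=\{0\}\}$. If $J$ is a self-adjoint algebraic ideal,
then $xJ=\{0\}$ already implies $x\in J^\perp$.

\begin{definition}[\cite{Ham2,BFPR}]
An ideal $J$ of $C$ is \emph{regular} if $J=J^{\perp\perp}$. An inclusion
$B\subseteq C$ has the \emph{\iip} if $B$ meets every non-zero ideal of $C$
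non-trivially. It has the \emph{\riip} if this holds for every non-zero regular
ideal.
\end{definition}

\begin{remark}\label{rem: prime}
Suppose $B$ is simple. An ideal of $C$ which meets $B$ non-trivially contains
$1$. So $B\subseteq C$ has the \iip\ if and only if $C$ is simple. It has the
\riip\ if and only if $\{0\}$ and $C$ are the only regular ideals, that is, if
and only if $C$ is prime.
\end{remark}

A \emph{closed face} of $S(A)$ is a weak$^*$-closed convex set $F$, possibly
empty, which contains every state dominated by a multiple of a member of $F$.
The states vanishing on a given set of positive elements form a closed face. A
non-empty closed face contains a pure state, by the Krein--Milman theorem. The
map
\[
F\mapsto L(F):=\{x\in A:\phi(x^*x)=0\text{ for all }\phi\in F\}
\]
is a bijection from the closed faces onto the closed left ideals of $A$, and
$F$ consists of all states vanishing on $\{x^*x:x\in L(F)\}$; see
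\cite[Section~3.10]{Ped}.

\begin{definition}
Let $B\subseteq A$ be an inclusion. A closed face $F$ of $S(A)$ is
\emph{$B$-invariant} if $\phi(u^*\cdot u)\in F$ for all $\phi\in F$ and all
unitaries $u\in B$. Since the unitaries span $B$, this is equivalent to
$L(F)B\subseteq L(F)$.
\end{definition}

The next lemma is essentially in \cite[Section~3]{Ror}. We include the short
proof.

\begin{lemma}\label{lem: irr}
The following are equivalent for an inclusion $B\subseteq A$.
\begin{enumerate}
\item The inclusion is \cirr.
\item For each non-zero positive $a\in A$ there are $b_1,\dots,b_n\in B$ such
that $\sum_i b_i^*ab_i$ is invertible.
\item The only left ideals $L$ of $A$, closed or not, with $LB\subseteq L$ are
$\{0\}$ and $A$.
\item The only $B$-invariant closed faces of $S(A)$ are $\emptyset$ and $S(A)$.
\end{enumerate}
When these hold, $B'\cap A=\bC1$.
\end{lemma}

\begin{proof}
Assume (i), and let $F\neq S(A)$ be a $B$-invariant closed face. Then
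$J=L(F)\cap L(F)^*$ is a non-zero ideal of the intermediate algebra $C^*(B,J)$.
Hence $1\in J$ and $F=\emptyset$. This gives (iv).

Assume (iv), and let $a\geq0$ be non-zero. The states vanishing on
$\{b^*ab:b\in B\}$ form a proper $B$-invariant closed face, so there are none.
By compactness, finitely many of the open sets $\{\phi:\phi(b^*ab)>0\}$ cover
$S(A)$. This gives (ii).

Condition (ii) clearly implies (i). It implies (iii), because $x\in L$ gives
$b^*x^*xb\in L$. Applying (iii) to $L(F)$ gives (iv). Finally, a self-adjoint
$c\in B'\cap A$ is central in the simple algebra $C^*(B,c)$, and so is a
scalar.
\end{proof}

We will use two standard facts about tensor products. A state of $A\otimes N$
whose restriction to one of the factors is pure is a product state
\cite[Lemma~IV.4.11]{Tak}. The product states separate the points of
$A\otimes N$.

\begin{lemma}\label{lem: product}
Let $B\subseteq A$ be \cirr.
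\begin{enumerate}
\item Let $N$ be a \cstaralg\ and let $F$ be a $(B\otimes1)$-invariant closed
face of $S(A\otimes N)$. If $F$ contains $\phi\otimes\rho$, then it contains
$\psi\otimes\rho$ for every $\psi\in S(A)$.
\item Let $B_2\subseteq A_2$ also be \cirr. A $(B\otimes B_2)$-invariant closed
face of $S(A\otimes A_2)$ which contains a product state is all of
$S(A\otimes A_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{\psi\in S(A):\psi\otimes\rho\in F\}$ is a non-empty $B$-invariant
closed face, so (i) follows from Lemma~\ref{lem: irr}. In (ii), applying (i) in
each variable shows that the face $F$ contains all product states. Hence
$L(F)=\{0\}$.
\end{proof}

\section{Regular ideals in tensor products of inclusions}\label{regular}

Our aim in this section is to compute annihilators in $A\otimes N$ by slicing.
In view of Lemma~\ref{lem: product}, the task is to find product states in
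invariant faces. We start with $N=M_2$, where the argument is the first step in
the proof of the Jacobson density theorem.

\begin{lemma}\label{lem: matrix}
Let $B\subseteq A$ be \cirr, and let $F\neq S(A\otimes M_2)$ be a
$(B\otimes1)$-invariant closed face. Then $1\otimes y\in L(F)$ for some
non-zero $y\in M_2$.
\end{lemma}

\begin{proof}
Let $\cR$ be the set of pairs $(a,a')\in A^2$ with
$a\otimes e_{11}+a'\otimes e_{12}\in L(F)$. This is a left $A$-module and a
right $B$-module. It is non-zero, since we may multiply a non-zero element of
$L(F)$ on the left by matrix units.

If $(a,0)\in\cR$ for some $a\neq0$, then $(1,0)\in\cR$ by
Lemma~\ref{lem: irr}(iii), and we take $y=e_{11}$. Suppose there is no such
$a$. Lemma~\ref{lem: irr}(iii), applied to the set of second coordinates, gives
$v\in A$ with $(v,1)\in\cR$. For $b\in B$,
\[
(bv-vb,0)=b(v,1)-(v,1)b\in\cR.
\]
Thus $v\in B'\cap A=\bC1$, and we take $y=ve_{11}+e_{12}$.
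\end{proof}

To reduce to this case we need to cut faces down to corners.

\begin{lemma}\label{lem: corner}
Let $q$ be a projection in a \cstaralg\ $C$, and let $F$ be a closed face of
$S(C)$ such that $\phi(q)>0$ for all $\phi\in F$. Then
\[
F^q:=\{\phi(q)^{-1}\phi|_{qCq}:\phi\in F\}
\]
is a closed face of $S(qCq)$.
\end{lemma}

\begin{proof}
The set $F^q$ is a continuous image of $F$, so it is compact. It is convex,
because a convex combination of positive multiples of members of $F$ is a
positive multiple of a member of $F$.

Let $\phi\in F$ have GNS triple $(\pi,H,\xi)$, and let $\psi$ be a state of
$qCq$ dominated by a multiple of $\phi|_{qCq}$. The commutant of $\pi(qCq)$ on
$\pi(q)H$ is $\pi(C)'\pi(q)$. So there is a positive $z\in\pi(C)'$ with
$\psi(x)=\langle\pi(x)z\xi,\xi\rangle$ for $x\in qCq$. The same formula defines
a non-zero positive functional on $C$ which is dominated by $\|z\|\phi$. Its
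normalization lies in $F$, whence $\psi\in F^q$.
\end{proof}

\begin{proposition}\label{prop: normal}
Let $B\subseteq A$ be \cirr, let $H$ be a Hilbert space, and let $F$ be a
$(B\otimes1)$-invariant closed face of $S(A\otimes\cB(H))$. Suppose some member
of $F$ does not vanish on $1\otimes\cK(H)$. Then $F$ contains a state of the
form $\psi\otimes\omega_\eta$, with $\eta\in H$ a unit vector.
\end{proposition}

\begin{proof}
Choose a unit vector $\eta_0\in H$, with rank one projection $e$, such that
\[
t:=\max_{\phi\in F}\phi(1\otimes e)>0.
\]
The set $F_0$ on which the maximum is attained is a non-empty closed face. It
is $(B\otimes1)$-invariant because $1\otimes e$ commutes with $B\otimes1$. Fix
$\phi\in F_0$ and put $\rho(y)=\phi(1\otimes y)$. It is enough to show that
$\rho$ is a vector state, for then $\rho$ is pure and $\phi$ is a product
state.

First we show that $\rho$ is normal. Let $(\pi,H_\phi,\xi)$ be the GNS triple
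of $\phi$. Let $z$ be the projection onto the closed span of
$\pi(A\otimes\cK(H))H_\phi$; it commutes with the range of $\pi$. If
$(1-z)\xi\neq0$, its normalized vector state is dominated by a multiple of
$\phi$, and so lies in $F_0$. But this state vanishes at $1\otimes e$. Hence
$z\xi=\xi$, and $\rho|_{\cK(H)}$ has norm one. Therefore $\rho=\Tr(h\,\cdot)$
for a positive trace class operator $h$, and $h^{1/2}\eta_0\neq0$.

Now let $f\geq e$ be a projection of rank two. By Lemma~\ref{lem: corner},
$F_0^{1\otimes f}$ is a closed face of $S(A\otimes f\cB(H)f)$. It is invariant
under $B\otimes f$. It is proper, since none of its members vanishes at
$1\otimes e$. Lemma~\ref{lem: matrix} gives a non-zero $y\in f\cB(H)f$ with
$\rho(y^*y)=0$, that is, $h^{1/2}y^*=0$. So $h^{1/2}$ is not injective on any
two-dimensional subspace containing $\eta_0$. It follows that the range of
$h^{1/2}$ is $\bC h^{1/2}\eta_0$. Thus $h$ has rank one.
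\end{proof}

For $\phi\in A^*$, let $R_\phi=\phi\otimes\id\colon A\otimes N\to N$ be the
slice map. The following theorem plays the part of \cite[Lemma~3.5]{BFPR}.

\begin{theorem}\label{thm: slice}
Let $B\subseteq A$ be \cirr, let $N$ be a \cstaralg, and let
$x,y\in A\otimes N$. Then $x(B\otimes1)y=\{0\}$ if and only if
$R_\phi(x)R_\psi(y)=0$ for all $\phi,\psi\in A^*$.
\end{theorem}

\begin{proof}
Represent $A$ and $N$ faithfully on $H_A$ and $H$. We show that each condition
is equivalent to the existence of a projection $P\in\cB(H)$ with
\begin{equation}\label{eq: P}
x(1\otimes P)=0\quad\text{and}\quad(1\otimes P)y=y.
\end{equation}
Clearly \eqref{eq: P} implies both conditions. If the slices multiply to zero,
let $P$ project onto the closed span of the ranges of the operators
$R_\psi(y)$. Then \eqref{eq: P} holds, since slice maps separate points.

Suppose now that $x(B\otimes1)y=\{0\}$. Let $P$ be the projection onto
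\[
K=\{\eta\in H: x(\zeta\otimes\eta)=0\text{ for all }\zeta\in H_A\},
\]
so that $x(1\otimes P)=0$. Assume $(1\otimes(1-P))y\neq0$, and take a unit
vector $\xi$ in the range of this operator. Let $F$ be the set of states of
$A\otimes\cB(H)$ which vanish at $1\otimes P$ and at
$(b\otimes1)^*x^*x(b\otimes1)$ for all $b\in B$. This is a
$(B\otimes1)$-invariant closed face. It contains $\omega_\xi$, because
\[
x(b\otimes1)(1\otimes(1-P))y=x(b\otimes1)y-x(1\otimes P)(b\otimes1)y=0.
\]
The state $\omega_\xi$ does not vanish on $1\otimes\cK(H)$. By
Proposition~\ref{prop: normal} and Lemma~\ref{lem: product}(i), there is a unit
vector $\eta\in H$ such that $\omega_\zeta\otimes\omega_\eta\in F$ for all unit
vectors $\zeta\in H_A$. Evaluating at $x^*x$ gives $\eta\in K$, while
evaluating at $1\otimes P$ gives $\eta\perp K$. This contradiction proves
\eqref{eq: P}.
\end{proof}

As in \cite[Section~3]{BFPR}, a formula for annihilators yields an isomorphism
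of Boolean algebras. Here we need neither normalizers nor an expectation.

\begin{corollary}\label{cor: boolean}
Let $B\subseteq A$ be \cirr\ and let
$B\otimes N\subseteq C\subseteq A\otimes N$. For an ideal $K$ of $N$, put
\[
J_K=\{x\in C:R_\phi(x)\in K\text{ for all }\phi\in A^*\}.
\]
Then $K\mapsto J_K$ is an isomorphism from the Boolean algebra of regular
ideals of $N$ onto that of $C$.
\end{corollary}

\begin{proof}
The set $J_K$ is the kernel of the map $C\to A\otimes(N/K)$, so it is an ideal.
For an ideal $J$ of $C$, the span $R(J)$ of the slices of elements of $J$ is a
self-adjoint algebraic ideal of $N$. Since $(B\otimes1)J=J$,
Theorem~\ref{thm: slice} gives $J^\perp=J_{R(J)^\perp}$. So every regular ideal
of $C$ is $J_K$ for a regular ideal $K$. As $1\otimes K\subseteq J_K$, we have
$R(J_K)=K$ and $J_K^\perp=J_{K^\perp}$. Hence $J_K$ is regular when $K$ is, and
$K\mapsto J_K$ is an order isomorphism.
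\end{proof}

We can now answer R{\o}rdam's question for regular ideals.

\begin{theorem}\label{thm: prime}
Let $B_1\subseteq A_1$ and $B_2\subseteq A_2$ be \cirr. If
$x,y\in A_1\otimes A_2$ are non-zero, then $x(B_1\otimes B_2)y\neq\{0\}$.
Consequently, every \cstaralg\ $C$ with
$B_1\otimes B_2\subseteq C\subseteq A_1\otimes A_2$ is prime, and
$B_1\otimes B_2$ has the \riip\ in $C$.
\end{theorem}

\begin{proof}
Suppose $x(B_1\otimes B_2)y=\{0\}$, and choose non-zero slices $c=R_\phi(x)$
and $d=R_\psi(y)$. Theorem~\ref{thm: slice}, applied to $x$ and
$(1\otimes b)y$, shows that $cbd=0$ for all $b\in B_2$. Thus the left ideal
$L=\{a\in A_2:aB_2d=\{0\}\}$ contains $c$ but not $1$. Since $LB_2\subseteq L$,
this contradicts Lemma~\ref{lem: irr}.

For the last statement, take $x$ and $y$ in two non-zero ideals of $C$ and use
Remark~\ref{rem: prime}.
\end{proof}

\section{An irreducible inclusion with a reducible square}\label{example}

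We turn to ideals which are not regular. The construction starts from the CAR
algebra $M=\bigotimes_{j\geq1}M_2$.

\begin{notation}
For $n\geq1$ write $M=M_{2^n}\otimes T_n$, where $T_n=\bigotimes_{j>n}M_2$. Let
$\tau_n=\tr\otimes\id\colon M\to T_n$ be the normalized partial trace, and put
\[
\|m\|_n=\|\tau_n(m^*m)\|^{1/2}\qquad(m\in M).
\]
Let $p\in M_2\otimes M_2$ be the projection onto the span of
$e_1\otimes e_1+e_2\otimes e_2$. Let $P_n\in M\otimes M$ be the product of the
copies of $p$ in the first $n$ pairs of tensor factors.
\end{notation}

The $P_n$ form a decreasing sequence of non-zero projections, and $P_1\neq1$.
For $m\in M_2$ we have $p(m\otimes1)p=p(1\otimes m)p=\tr(m)p$. Hence
$P_n(m\otimes1)P_n=(\tau_n(m)\otimes1)P_n$ for $m\in M$, and similarly in the
second variable. It follows that $\|(m\otimes1)P_n\|$ and $\|(1\otimes m)P_n\|$
are at most $\|m\|_n$. For unitaries $u,v\in M$, the identity
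$u\otimes v-1=(u\otimes1)(1\otimes(v-1))+(u-1)\otimes1$ now gives
\begin{equation}\label{eq: small}
\|(u\otimes v-1)P_n\|\leq\|u-1\|_n+\|v-1\|_n.
\end{equation}

So unitaries close to $1$ in the norm $\|\cdot\|_n$ hardly move $P_n$. The next
lemma shows that they still act transitively in every irreducible
representation.

\begin{lemma}\label{lem: transitive}
Let $\sigma$ be an irreducible representation of $M$ on $H$, let
$\xi,\eta\in H$ be unit vectors, and let $n\geq1$. There is a unitary $u\in M$
with $\sigma(u)\xi=\eta$ and $\|u-1\|_n\leq2^{3-n/2}$.
\end{lemma}

\begin{proof}
Write $H=\bC^{2^n}\otimes H'$ and $\sigma=\id\otimes\sigma'$, where $\sigma'$
is an irreducible representation of $T_n$. Choose a finite-dimensional subspace
$H_0\subseteq H'$ with $\xi,\eta\in\bC^{2^n}\otimes H_0$. There is a
self-adjoint $h_0\in M_{2^n}\otimes\cB(H_0)$, of rank at most $2$ and norm at
most $\pi$, such that $e^{ih_0}\xi=\eta$. The norm of a positive matrix is at
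most its trace, so
\[
\|(\tr\otimes\id)(h_0^2)\|\leq2^{-n}\Tr(h_0^2)\leq2\pi^2\,2^{-n}.
\]

Let $T$ be the \cstaralg\ of all $t\in T_n$ such that $H_0$ reduces
$\sigma'(t)$. By Kadison's transitivity theorem, the $*$-homomorphism
$t\mapsto\sigma'(t)|_{H_0}$ maps $T$ onto $\cB(H_0)$. By the Choi--Effros
lifting theorem \cite{CE}, it has a completely positive contractive right
inverse $\Lambda\colon\cB(H_0)\to T$. Put $h=(\id\otimes\Lambda)(h_0)\in M$ and
$u=e^{ih}$.

The subspace $\bC^{2^n}\otimes H_0$ reduces $\sigma(h)$, and the restriction of
$\sigma(h)$ to it is $h_0$. Hence $\sigma(u)\xi=\eta$. Functional calculus and
the Schwarz inequality give
\[
(u-1)^*(u-1)\leq h^2\leq(\id\otimes\Lambda)(h_0^2).
\]
Applying $\tau_n$, we obtain
$\|u-1\|_n^2\leq\|\Lambda((\tr\otimes\id)(h_0^2))\|\leq2\pi^2\,2^{-n}
\leq2^{6-n}$.
\end{proof}

For $k\geq1$ put $n_k=2k+10$ and
\[
\cU_k=\{u\in M\text{ unitary}:\|u-1\|_{n_k}\leq2^{-k-2}\}.
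\]
The unitary produced by Lemma~\ref{lem: transitive} for $n=n_k$ lies in
$\cU_k$. Fix a norm dense sequence $v_{k,0},v_{k,1},v_{k,2},\dots$ in $\cU_k$
with $v_{k,0}=1$. We now arrange these unitaries along a group.

\begin{notation}
Let $X$ be the compact abelian group of all arrays
$(x_{k,j})_{k\geq1,\,j\geq0}$ with entries in $\bZ/2\bZ$. Let $G\subseteq X$ be
the dense subgroup of finitely supported arrays, and let $G_k\subseteq G$
consist of those supported in the first $k$ rows. Continuity of a function on
$G$ refers to the topology inherited from $X$. When $G$ acts on a \cstaralg, we
regard it as a discrete group.

The group $G$ acts on $\ell^\infty(G,M)$ by $\alpha_s(f)(g)=f(g+s)$. We
identify $M$ with the constant functions. By restricting functions to $G$, we
identify $C(X)$ with a central invariant subalgebra of $\ell^\infty(G,M)$.
Define unitaries $u_k,W_k\in\ell^\infty(G,M)$ by
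\[
u_k(g)=v_{k,m},\quad\text{where }m=\min\{j:g_{k,j}=0\},
\]
and
\[
W_k(g)=u_{k+1}(g)\,u_{k+2}(g)\,u_{k+3}(g)\cdots.
\]
\end{notation}

The function $u_k$ is locally constant on $G$ and depends only on row $k$. It
equals $1$ when that row is zero, so the product defining $W_k(g)$ is finite.
We have
\begin{equation}\label{eq: W}
W_k=u_{k+1}W_{k+1},\qquad\text{and}\qquad
\alpha_s(W_k)=W_k\quad\text{for }s\in G_k.
\end{equation}

Let $\cC_k$ be the \cstaralg\ generated by $M$, the functions in $C(X)$ which
depend only on the first $k$ rows, and the translates $\alpha_s(u_j)$ with
$s\in G$ and $j\leq k$. It is separable and $G$-invariant. Its elements are
continuous on $G$ and depend only on the first $k$ rows. Put
\[
D_k=W_k^*\cC_kW_k\qquad\text{and}\qquad D=\overline{\textstyle\bigcup_kD_k}.
\]
By \eqref{eq: W}, the algebras $D_k$ increase and $D_k$ is $G_k$-invariant.
Therefore $D$ is a separable $G$-invariant \cstaralg. It contains $C(X)$ in its
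center.

The elements of $D$ need not be continuous on $G$. However, for $f\in D$ the
function $g\mapsto\|f(g)\|$ is continuous. This is clear for $f\in D_k$, and it
is preserved by uniform limits.

\begin{proposition}\label{prop: minimal}
For every non-zero positive $f\in D$ there are $s_1,\dots,s_n\in G$ such that
$\sum_i\alpha_{s_i}(f)$ is invertible.
\end{proposition}

\begin{proof}
We may assume $\|f\|=1$. We first claim that for every pure state $\gamma$ of
$M$ there is $g\in G$ with $\gamma(f(g))>0$.

Choose $k$ and a positive $f_0\in\cC_k$ with $\|f-W_k^*f_0W_k\|<1/4$. Then
$\|f_0\|>3/4$, so $\|f_0(s)\|>3/4$ for some $s\in G_k$. Let $(\sigma,H,\xi)$ be
the GNS triple of $\gamma$. As $M$ is simple, $\sigma$ is faithful, and there
is a unit vector $\eta$ with $\langle\sigma(f_0(s))\eta,\eta\rangle>3/4$.
Lemma~\ref{lem: transitive} gives $u\in\cU_{k+1}$ with $\sigma(u)\xi=\eta$. By
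density there is $m$ such that
\[
\gamma(v_{k+1,m}^*\,f_0(s)\,v_{k+1,m})>3/4.
\]
Let $g\in G$ agree with $s$ in the first $k$ rows, have $g_{k+1,j}=1$ exactly
for $j<m$, and vanish in all later rows. Then $f_0(g)=f_0(s)$ and
$W_k(g)=v_{k+1,m}$. Hence $\gamma(f(g))>1/2$, which proves the claim.

The states of $M$ vanishing on $\{f(g):g\in G\}$ form a closed face. By the
claim it has no pure state, so it is empty. By compactness of $S(M)$ there are
$g_1,\dots,g_r\in G$ and $c>0$ with $\sum_if(g_i)\geq c$. Thus
$f_1=\sum_i\alpha_{g_i}(f)$ satisfies $f_1(0)\geq c$.

The element $(c-f_1)_+$ of $D$ vanishes at $0$, and its pointwise norm is
continuous. So there is an open neighborhood $V$ of $0$ in $X$ such that
$f_1(g)\geq c/2$ for $g\in V\cap G$. Since $G$ is dense in the compact group
$X$, there are $t_1,\dots,t_l\in G$ such that the sets $V-t_j$ cover $X$. Then
$\sum_j\alpha_{t_j}(f_1)\geq c/2$.
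\end{proof}

The tensor square of $D$ behaves quite differently.

\begin{proposition}\label{prop: entangled}
There are non-zero projections $Q_k\in D\otimes D$ and a non-zero element
$x\in D\otimes D$ such that
\begin{enumerate}
\item $(\alpha_s\otimes\alpha_t)(Q_k)=Q_k$ for all $s,t\in G_k$; and
\item $\|xQ_k\|\to0$ as $k\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define unital $*$-homomorphisms $\theta_k\colon M\to D$ by
$\theta_k(m)=W_k^*mW_k$, and put $Q_k=(\theta_k\otimes\theta_k)(P_{n_k})$. As
$\theta_k\otimes\theta_k$ is injective, $0\neq Q_k\neq1$. Statement (i) follows
from \eqref{eq: W}.

The evaluations at points of $G$ separate the elements of $D$. So the norm of
an element of $D\otimes D$ is the supremum of the norms of its values in
$M\otimes M$ at the points $(g,h)\in G\times G$. Fix such a point and put
$w=u_{k+1}(g)\otimes u_{k+1}(h)$. By \eqref{eq: W}, conjugation by
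$W_{k+1}(g)\otimes W_{k+1}(h)$ carries the values of $Q_k$ and $Q_{k+1}$ to
$w^*P_{n_k}w$ and $P_{n_{k+1}}$. Since $(1-P_{n_k})P_{n_{k+1}}=0$, the value of
$(1-Q_k)Q_{k+1}$ has norm
\[
\|(1-P_{n_k})wP_{n_{k+1}}\|=\|(1-P_{n_k})(w-1)P_{n_{k+1}}\|.
\]
Both tensor factors of $w$ lie in $\cU_{k+1}$. Thus \eqref{eq: small} gives
\begin{equation}\label{eq: Q}
\|(1-Q_k)Q_{k+1}\|\leq2\cdot2^{-k-3}=2^{-k-2}.
\end{equation}

Put $x_k=(1-Q_1)(1-Q_2)\cdots(1-Q_k)$. Then $\|x_k\|\leq1$ and
$x_k=x_k(1-Q_k)$, so \eqref{eq: Q} yields
\[
\|x_{k+1}-x_k\|=\|x_kQ_{k+1}\|\leq2^{-k-2}.
\]
Hence $x_k$ converges to an element $x$ with $\|x-x_1\|\leq1/4$. As
$\|x_1\|=1$, we have $x\neq0$. Finally, $x_kQ_k=0$, so
$\|xQ_k\|\leq\|x-x_k\|\to0$.
\end{proof}

We now pass to crossed products. Put
\[
B=C(X)\rtimes_rG\subseteq A=D\rtimes_rG.
\]
We write $\lambda_s$ for the canonical unitaries and $E\colon A\to D$ for the
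canonical conditional expectation, which is faithful. The algebra $B$ is an
infinite tensor product of copies of
$C(\bZ/2\bZ)\rtimes\bZ/2\bZ\cong M_2$, so it is the CAR algebra.

\begin{theorem}\label{thm: main}
The inclusion $B\subseteq A$ of separable \cstaralg s is \cirr, but
$B\otimes B\subseteq A\otimes A$ is not.
\end{theorem}

\begin{proof}
Let $a\in A$ be positive and non-zero. Since $E$ is faithful, $E(a)\neq0$. By
Proposition~\ref{prop: minimal} there are $s_i\in G$ and $c>0$ such that
\[
a_1=\sum_i\lambda_{s_i}a\lambda_{s_i}^*\quad\text{satisfies}\quad E(a_1)\geq c.
\]
Choose a finite sum $a_2=\sum_{s\in S}f_s\lambda_s$, with $f_s\in D$, such that
$\|a_1-a_2\|\leq c/4$. Take a finite set of coordinates containing the supports
of all $s\in S$. Let $z_1,\dots,z_r\in C(X)$ be the indicator functions of the
cylinder sets determined by these coordinates. Then $z_j\alpha_s(z_j)=0$ for
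$0\neq s\in S$. The $z_j$ are central in $D$ and sum to $1$, so
$\sum_jz_ja_2z_j=E(a_2)$. Both $E$ and $y\mapsto\sum_jz_jyz_j$ are contractive,
whence
\[
\Bigl\|\sum_jz_ja_1z_j-E(a_1)\Bigr\|\leq c/2.
\]
Therefore $\sum_{i,j}z_j\lambda_{s_i}a\lambda_{s_i}^*z_j\geq c/2$. By
Lemma~\ref{lem: irr}, $B\subseteq A$ is \cirr.

Take $Q_k$ and $x$ from Proposition~\ref{prop: entangled}. The projection $Q_k$
commutes with $C(X)\otimes C(X)$, and with $\lambda_s\otimes\lambda_t$ for
$s,t\in G_k$. Hence $\|bQ_k-Q_kb\|\to0$ for every $b\in B\otimes B$. It follows
that the closed left ideal
\begin{equation}\label{eq: L}
L=\{y\in A\otimes A:\|yQ_k\|\to0\}
\end{equation}
satisfies $L(B\otimes B)\subseteq L$. It contains $x\neq0$ and does not contain
$1$. By Lemma~\ref{lem: irr}, $B\otimes B\subseteq A\otimes A$ is not \cirr.
\end{proof}

\begin{remark}\label{rem: explicit}
The proof exhibits a non-simple intermediate algebra. With $L$ as in
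\eqref{eq: L}, the algebra $C=B\otimes B+(L\cap L^*)$ has $L\cap L^*$ as a
non-zero proper ideal. By Theorem~\ref{thm: prime}, this ideal has zero
annihilator in $C$.
\end{remark}

\begin{remark}
It is necessary that $x$ be a limit. Let $B_1\subseteq A_1$ and
$B_2\subseteq A_2$ be \cirr. Let $L$ be a left ideal of $A_1\otimes A_2$ with
$L(B_1\otimes B_2)\subseteq L$, and suppose $L$ contains a finite sum
$\sum_ia_i\otimes c_i$ with the $a_i$ linearly independent and $c_1\neq0$. By
Lemma~\ref{lem: irr}, $A_1$ is a simple $A_1$--$B_1$ bimodule whose
endomorphisms are scalars. The Jacobson density theorem gives a map
$a\mapsto\sum_jy_jab_j$, with $y_j\in A_1$ and $b_j\in B_1$, which sends $a_1$
to $1$ and the other $a_i$ to $0$. So $1\otimes c_1\in L$, and then $1\in L$ by
Lemma~\ref{lem: irr}(iii).
\end{remark}

\section{Applications}\label{applications}

We record three consequences of the construction.

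\subsection{Products of minimal actions}
If $\Gamma_1$ and $\Gamma_2$ act minimally on compact spaces $Y_1$ and $Y_2$,
then $\Gamma_1\times\Gamma_2$ acts minimally on $Y_1\times Y_2$. One
noncommutative form of minimality is the absence of invariant closed left
ideals. The product theorem fails for this notion, even for abelian groups.
This should be compared with the type~I result \cite[Theorem~D]{BS}.

\begin{corollary}
The group $G=\bigoplus\bZ/2\bZ$ acts on a separable \cstaralg\ $D$ in such a
way that $D$ has no non-trivial $G$-invariant closed left ideal, while
$D\otimes D$ has a non-trivial $(G\times G)$-invariant closed left ideal.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{prop: minimal}. For the
second, take $\{y\in D\otimes D:\|yQ_k\|\to0\}$ and use
Proposition~\ref{prop: entangled}.
\end{proof}

\subsection{Reduced group \cstaralg s}
Let $\Gamma$ be a \cstar-simple discrete group acting on a \cstaralg\ $N$. Call
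a map of the form
\[
\mu(a)=\frac1n\sum_{i=1}^n\lambda_{t_i}a\lambda_{t_i}^*\qquad(t_i\in\Gamma)
\]
on $N\rtimes_r\Gamma$ an \emph{average}. We use the Powers averaging theorem of
Bryder and Kennedy \cite{BK}: if $E(a)=0$, then $\|\mu(a)\|$ can be made
arbitrarily small by a suitable average $\mu$.

The next result shows that a faithful conditional expectation does not rescue
the tensor product.

\begin{corollary}\label{cor: group}
Let $\Gamma$ be a countable \cstar-simple group which maps onto $G$, such as
the free group $\bF_\infty$. Let $\Gamma$ act on $D$ through $G$. Then
$C^*_r(\Gamma)\subseteq D\rtimes_r\Gamma$ is \cirr\ and has a faithful
conditional expectation, but its tensor square is not \cirr.
\end{corollary}

\begin{proof}
Let $a\geq0$ be non-zero. As in the proof of Theorem~\ref{thm: main}, some
finite sum $a_1$ of conjugates $\lambda_ta\lambda_t^*$ has $E(a_1)\geq c>0$.
Choose an average $\mu$ with $\|\mu(a_1-E(a_1))\|\leq c/2$. Since
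$\mu(E(a_1))\geq c$, we get $\mu(a_1)\geq c/2$. So the inclusion is \cirr.

Since $G$ is abelian, $D$ has an invariant state $\omega$, which is faithful by
Proposition~\ref{prop: minimal}. It induces a conditional expectation
$f\lambda_t\mapsto\omega(f)\lambda_t$ onto $C^*_r(\Gamma)$. The composition of
this expectation with the canonical trace is the faithful state
$\omega\circ E$, so the expectation is faithful.

Each $\lambda_s\otimes\lambda_t$ commutes with $Q_k$ for all large $k$. Hence
the last paragraph of the proof of Theorem~\ref{thm: main} applies unchanged.
\end{proof}

\subsection{The two intersection properties}
In \cite[Section~7]{BFPR} the \riip\ is shown to be equivalent to the \iip\ for
several classes of inclusions, and to be weaker in general. Theorems
\ref{thm: prime} and~\ref{thm: main} show that it remains weaker when it is
imposed on all intermediate algebras at once.

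\begin{corollary}
There is an inclusion of the CAR algebra into a separable simple \cstaralg\
such that the CAR algebra has the \riip\ in every intermediate algebra, but
fails to have the \iip\ in one of them.
\end{corollary}

\begin{proof}
Take $B\otimes B\subseteq A\otimes A$, and see Remark~\ref{rem: explicit}.
\end{proof}

\section{Settings where irreducibility passes to tensor products}
\label{settings}

By Lemmas \ref{lem: irr} and~\ref{lem: product}, a tensor product of two \cirr\
inclusions is \cirr\ if and only if every non-empty invariant closed face
contains a product state. We give two conditions on a single inclusion which
guarantee this.

Let $I(B)$ be the injective envelope of $B$. A \emph{pseudo-expectation} for
$B\subseteq A$ is a unital completely positive map $A\to I(B)$ which is the
identity on $B$ \cite{Pit}. Hamana \cite[Section~4]{Ham1} showed that
$B'\cap I(B)$ is the center of $I(B)$, and that $I(B)$ is simple when $B$ is
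simple and unital. In that case $B'\cap I(B)=\bC1$.

\begin{theorem}\label{thm: unique}
Let $B_1\subseteq A_1$ and $B_2\subseteq A_2$ be \cirr. If $B_1\subseteq A_1$
has a unique pseudo-expectation, then
$B_1\otimes B_2\subseteq A_1\otimes A_2$ is \cirr.
\end{theorem}

\begin{proof}
Let $\Phi$ be the pseudo-expectation, and let $F$ be a non-empty
$(B_1\otimes B_2)$-invariant closed face. Take the GNS triple $(\pi,H,\xi)$ of
a member of $F$. Put $K=\overline{\pi(B_1\otimes1)\xi}$, and let
$\Psi\colon A_1\otimes A_2\to\cB(K)$ be the compression of $\pi$. For
$y\in L(F)$, invariance gives $\pi(y)K=\{0\}$, so $\Psi(y^*y)=0$.

The map $b\mapsto\Psi(b\otimes1)$ is a unital $*$-homomorphism, and it is
injective because $B_1$ is simple. Extend its inverse to a unital completely
positive map $\Upsilon\colon\cB(K)\to I(B_1)$, and put
$\Theta=\Upsilon\circ\Psi$. Then $\Theta(b\otimes1)=b$ for $b\in B_1$, so
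$B_1\otimes1$ lies in the multiplicative domain of $\Theta$. Consequently
$\Theta(1\otimes c)$ commutes with $B_1$ for $c\in A_2$. Thus
$\Theta(1\otimes c)=\rho(c)1$ for a state $\rho$ of $A_2$.

If $c\in A_2$ is positive and invertible, then
$a\mapsto\rho(c)^{-1}\Theta(a\otimes c)$ is a pseudo-expectation, and so equals
$\Phi$. Such elements span $A_2$. Hence $\Theta(a\otimes c)=\rho(c)\Phi(a)$ for
all $a$ and $c$. For any state $\omega$ of $I(B_1)$, the product state
$\omega\circ\Theta=(\omega\circ\Phi)\otimes\rho$ vanishes at $y^*y$ for all
$y\in L(F)$. It therefore lies in $F$.
\end{proof}

The hypothesis holds for reduced crossed products of simple \cstaralg s by
outer actions \cite{Zar1}. It holds trivially when $B_1=A_1$, which gives the
first part of the next corollary.

\begin{corollary}\label{cor: one sided}
Let $N$ be a simple \cstaralg, not necessarily nuclear or exact.
\begin{enumerate}
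\item If $B_2\subseteq A_2$ is \cirr, then so is
$N\otimes B_2\subseteq N\otimes A_2$.
\item If $N\cong N\otimes M$, where $M$ is the CAR algebra, then $N$ is the
smaller algebra of a \cirr\ inclusion whose tensor square is not \cirr. This
applies in particular to the Cuntz algebra $\mathcal{O}_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is a case of Theorem~\ref{thm: unique}. For (ii), take
$N\otimes B\subseteq N\otimes A$ with $B\subseteq A$ as in
Theorem~\ref{thm: main}. This inclusion is \cirr\ by (i). The projections $Q_k$
asymptotically commute with the tensor square of $N\otimes B$, so the left
ideal defined as in \eqref{eq: L} is again invariant and non-trivial.
\end{proof}

Theorem~\ref{thm: unique} also shows that the inclusions of
Theorem~\ref{thm: main} and Corollary~\ref{cor: group} have more than one
pseudo-expectation. Non-uniqueness alone is not enough to produce a
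counterexample. The examples in \cite{Zar2} have the form considered in our
last result, which also shows that $D$ cannot be taken commutative in
Corollary~\ref{cor: group}.

\begin{proposition}
Let a \cstar-simple group $\Gamma$ act minimally on a compact Hausdorff space
$Y$. Then the tensor product of $C^*_r(\Gamma)\subseteq C(Y)\rtimes_r\Gamma$
with any \cirr\ inclusion $B_2\subseteq A_2$ is \cirr.
\end{proposition}

\begin{proof}
The first inclusion is \cirr\ by \cite{AK}. Let $F$ be a non-empty invariant
closed face, and let $\phi\in F$. Averages are contractive, preserve $\ker E$,
and are closed under composition. Applying Powers averaging to finitely many
elements in turn, we obtain a net of averages $\mu_i$ with $\|\mu_i(a)\|\to0$
for all $a\in\ker E$. The states $\phi\circ(\mu_i\otimes\id)$ lie in $F$, and
any cluster point $\phi'$ satisfies $\phi'=\phi'\circ(E\otimes\id)$. Thus
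\[
\{\psi\in S(C(Y)\otimes A_2):\psi\circ(E\otimes\id)\in F\}
\]
is a non-empty closed face. It contains a pure state $\psi$, which is a product
state because $C(Y)$ is abelian. Then $\psi\circ(E\otimes\id)$ is a product
state in $F$.
\end{proof}

\begin{remark}
We do not know whether a tensor product of \cirr\ inclusions must be \cirr\
when $A_1$ and $A_2$ are nuclear. Our construction uses a dense subset of each
of the non-compact sets $\cU_k$, and it gives no control over the nuclearity of
the algebras $\cC_k$.
\end{remark}

\end{document}
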